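\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Spp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bs}{\backslash}

\newtheorem*{main}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Homogeneous CR-manifolds and complex Lie groups]
{Compact homogeneous CR-manifolds in $\CC^n$, associated with complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

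\begin{document}

\begin{abstract}
We prove that every relatively compact domain in a connected Stein Lie
group of dimension $n$ is biholomorphic to a bounded domain in $\CC^n$.
This applies, in particular, to all complex semisimple groups. It follows
that for a compact semisimple group $K$ of dimension $n$ and rank $r$, all
principal orbits of $K\times K$ in $K^{\CC}$ can be realized as compact
homogeneous generic submanifolds of codimension $r$ in $\CC^n$. The case
$K=\SU(2)$ is the embedding problem of Morimoto and Nagano, recently solved
by H.~Fang.
\end{abstract}

\maketitle

\section{Introduction}

A CR-manifold is \emph{homogeneous} if its CR-automorphisms act on it
transitively, and \emph{locally homogeneous} if all its germs are
equivalent. One way to produce such manifolds is to take a homogeneous
submanifold of small dimension, let its group act on the ambient complex
manifold, and consider the other orbits. V.~K.~Beloshapka and
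I.~G.~Kossovskiy \cite{BK} studied the orbits obtained in this way from the
model cubic. In their case the ambient manifold is $\CC^3$, so the orbits
come with a global realization in affine space. For other ambient manifolds
the existence of such a realization is a separate problem. The local
classifications of homogeneous hypersurfaces in $\CC^2$ and $\CC^3$ (see
\cite{Ca}, \cite{FK}, \cite{Lo}) give no information about it.

The classical instance of this problem concerns the affine quadric
$Q^n=\{z_1^2+\dots+z_{n+1}^2=1\}$ and the orbits of $\mathrm{SO}(n+1)$
surrounding its real sphere,
$$M^n_t=\{z\in Q^n:\ |z_1|^2+\dots+|z_{n+1}|^2=t\},\qquad t>1.$$
The following is known about them.

(1) A.~Morimoto and T.~Nagano \cite{MN} proved in 1963 that a compact simply
connected homogeneous real-analytic hypersurface in $\CC^n$ is equivalent
either to the sphere or to some $M^n_t$ with $n=3,7$. They left open which
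of these manifolds occur.

(2) A.~Isaev \cite{I1}, \cite{I2} excluded $n=7$. Building on the totally
real sphere of P.~Ahern and W.~Rudin \cite{AR}, he embedded $M^3_t$ in
$\CC^3$ for $t<\sqrt5/2$.

(3) H.~Fang \cite{Fa} embedded $M^3_t$ in $\CC^3$ for all $t$.

The quadric $Q^3$ is the group $\SL_2(\CC)$, and the $M^3_t$ are the
principal orbits of $\SU(2)\times\SU(2)$. By Hartogs extension, Fang's
theorem says that every relatively compact domain in $\SL_2(\CC)$ is
biholomorphic to a domain in $\CC^3$. No other quadric $Q^n$, $n\ge2$, has
this property. We show that every Stein Lie group has it.

Let $K$ be a compact connected semisimple Lie group of dimension $n$ and
rank $r$, with Lie algebra $\kk$. For regular $\xi\in\kk$ put
$$M_\xi=K\exp(i\xi)K\subset K^{\CC}.$$
These are the principal orbits of $K\times K$. They are compact homogeneous
CR-manifolds of CR-dimension $n-r$ and codimension $r$, and they are the
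higher rank analogues of $M^3_t$. The least dimension of a complex space
that can contain $M_\xi$ is $n$. The general embedding theorem for Stein
manifolds \cite{EG}, \cite{Sc} gives only the dimension $[3n/2]+1$. The
theory of totally real embeddings \cite{Gr}, \cite{Au} works in dimension
$n$, but it reaches only a thin neighborhood of $K$, that is, only small
$\xi$.

In section 2 we describe several operations which carry compact pieces of
one complex manifold into another one of the same dimension. In section 3 we
use them to replace the fibration of a semisimple group by the orbits of a
root subgroup with a trivial fibration. This is the main step, and it rests
on G.~Segal's theorem on spaces of rational functions and on the Oka
principle. In section 4 we repeat the procedure along several roots and
arrive at a vector bundle over a Stein manifold of small dimension. In
section 5 we treat groups with an arbitrary center and prove the following.

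\begin{main}
\textup{(1)} Let $G$ be a connected complex Lie group of dimension $n$.
Every relatively compact domain in $G$ is biholomorphic to a bounded domain
in $\CC^n$ if and only if $G$ is a Stein manifold. In particular, this holds
for all connected linear algebraic groups.

\textup{(2)} Let $K$ be a compact connected semisimple Lie group of
dimension $n$ and rank $r$. For every regular $\xi\in\kk$, the homogeneous
CR-manifold $M_\xi$ is equivalent to a real-analytic generic submanifold of
codimension $r$ in $\CC^n$, lying on a compact strictly pseudoconvex
hypersurface.

\textup{(3)} Let $\Gamma\subset\SU(2)$ be a finite subgroup. Every
relatively compact domain in $\Gamma\bs\SL_2(\CC)$ is biholomorphic to a
bounded domain in $\CC^3$. Hence for every $t>1$ the manifold
$\Gamma\bs M^3_t$ is equivalent to a compact locally homogeneous
hypersurface in $\CC^3$, with fundamental group $\Gamma$.
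\end{main}

\begin{remark}
The case $G=\SL_2(\CC)$ is Fang's theorem. It is reproved below as the
simplest case of the general argument. Principal $\CC$-bundles over the
punctured plane, which are the model for section 3, were studied by
A.~Dubouloz and D.~Finston \cite{DF}. They observed that algebraically
distinct total spaces of such bundles can be biholomorphic. The idea of
first deforming the group into another such bundle was suggested by the
symplectic examples discussed in \cite{MS}.
\end{remark}

\begin{remark}
The embedding in part (1) depends on the domain. We do not prove that the
whole group is biholomorphic to a domain in $\CC^n$. The proof uses the
vanishing of a rational cohomology class of degree 4 (lemma 3.4), which
fails for general homogeneous spaces. In particular, it does not decide
whether all the quotients $M^7_t/\{\pm1\}$ embed in $\CC^7$.
\end{remark}

\section{Degenerations and embeddings in the same dimension}

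In this section we introduce a relation between complex manifolds and give
several sufficient conditions for it. Bundles and maps are holomorphic
unless stated otherwise, and a bundle is identified with its total space.
For standard facts on Stein manifolds we refer to \cite{Fo}.

Let $X,Y$ be complex manifolds of the same dimension. We write $X\prec Y$
\emph{if every compact set which lies in a Stein open subset of $X$ has a
neighborhood biholomorphic to an open subset of $Y$.} For Stein $X$ the
condition concerns all compact subsets. The general definition is needed
because some of our intermediate manifolds are not Stein.

The relation is transitive. Indeed, let $X\prec Y\prec Z$, and let a compact
set lie in a Stein open set $\Omega\subset X$. Enclose it in a Stein open
set $\Omega'\Subset\Omega$. Then $\Omega'$ is biholomorphic to a Stein open
subset of $Y$, to which $Y\prec Z$ applies. Clearly $X\prec Y$ if $X$ is
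open in $Y$. If $X_1,X_2$ are Stein and $X_i\prec Y_i$, then
$X_1\times X_2\prec Y_1\times Y_2$.

\begin{lemma}\label{deg}
Let $\pi:\mathcal Z\to\CC$ be a submersion whose fibers $Z_s$, $s\ne0$, are
biholomorphic to $Y$. Then $Z_0\prec Y$.
\end{lemma}

\begin{proof}
A Stein open set $\Omega\subset Z_0$ is a locally closed Stein submanifold
of $\mathcal Z$. By Siu's theorem \cite{Si} it has a Stein neighborhood.
By Cartan's theorem B this neighborhood carries a holomorphic vector field
$v$ with $d\pi(v)=1$. For small $s$, the time $s$ flow of $v$ is defined
near a given compact subset of $\Omega$. It is injective and sends points of
$Z_0$ to $Z_s$.
\end{proof}

For $c\in H^1(B,\mathcal O)$ we denote by $P_c$ the principal $\CC$-bundle
over the manifold $B$ with class $c$. If $u\in\mathcal O(B)$ has no zeros,
then multiplication of the local fiber coordinates by $u$ is a
biholomorphism $P_c\to P_{uc}$.

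\begin{corollary}\label{moves}
\textup{(a)} If $\Phi:Y\to\CC^k$ is a submersion, then
$\Phi^{-1}(0)\times\CC^k\prec Y$.

\textup{(b)} If $A$ is an affine bundle modelled on a vector bundle $V$,
then $V\prec A$.

\textup{(c)} If $c\in H^1(B,\mathcal O)$, $q\in\mathcal O(B)$ and $q^2c=0$,
then $P_{qc}\prec P_c$.
\end{corollary}

\begin{proof}
In each case we apply lemma \ref{deg}. For (a) take
$$\mathcal Z=\{(y,w,s)\in Y\times\CC^k\times\CC:\ \Phi(y)=sw\}.$$
For (b) multiply the translation parts of the transition functions of $A$
by $s$. For (c) take the principal $\CC$-bundle over $B\times\CC$ with class
$(q+s)c$. If $s\ne0$, the function $se^{q/s}-s-q$ is a holomorphic multiple
of $q^2$. Hence $(q+s)c=se^{q/s}c$, and $Z_s$ is biholomorphic to $P_c$.
\end{proof}

The next lemma is standard; see \cite{FW} for a global version.

\begin{lemma}\label{tube}
Let $X$ be Stein and let $X\to Y$ be an injective immersion with normal
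bundle $N$. Then $N\prec Y$.
\end{lemma}

\begin{proof}
A compact subset of $N$ lies over a Stein open set $X'\Subset X$, and $X'$
is embedded in $Y$ as a locally closed submanifold. By the tubular
neighborhood theorem \cite[Theorem 3.3.3]{Fo}, a neighborhood of the zero
section of $N|_{X'}$ is biholomorphic to an open subset of $Y$. A dilation
of the fibers moves the compact set into this neighborhood.
\end{proof}

\section{Straightening of the orbits of a root subgroup}

In this section we prove that $G\prec(G/U_\alpha)\times\CC$ for every
semisimple group $G$ and every root subgroup $U_\alpha$. All classical
groups below are complex.

Let $P\to S$ be a principal $\SL_2$-bundle, $E$ the associated vector bundle
of rank 2, and $U\cong\CC$ the upper unipotent subgroup. Then
$$P=\{(x,y)\in E\oplus E:\ x\wedge y=1\}.$$
The group $U$ acts by $y\mapsto y+tx$, and $P/U$ is the complement of the
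zero section in $E$. Let $\delta$ be the vector field generating this
action. A \emph{form of degree $d$} is a holomorphic function on $E$ which
is a homogeneous polynomial of degree $d\ge1$ on each fiber. The
\emph{polar} of a form $p$ is the function
$$p'(x,y)=\frac1d\,\frac{\partial}{\partial s}\Big|_{s=0}p(x+sy)$$
on $P$. Euler's identity gives
\begin{equation}\label{polar}
\delta p'=p,\qquad\delta p=0.
\end{equation}
For a principal $\PSL_2$-bundle, $E$ exists only locally and up to sign.
Forms of even degree and their polars are still well-defined functions on
$P/U$ and $P$ respectively.

We begin with the easier situation, in which one trivial factor is already
available.

\begin{proposition}\label{stable}
Let $P$ be a principal $\SL_2$- or $\PSL_2$-bundle over a Stein manifold
$S$. Then $P\times\CC\prec(P/U)\times\CC^2$.
\end{proposition}

\begin{proof}
The manifold $P$ is Stein \cite{MM}. Take an even $d>\dim S$. Forms of
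degree $d$ are the sections of a vector bundle of rank $d+1$ on $S$, so
there is a form $p$ which vanishes identically on no fiber. Its zero set
$\Sigma$ in the associated $\PP^1$-bundle is finite over $S$, and hence is a
Stein space. Its zero set $D\subset P/U$ is a principal $\CC^*$-bundle over
$\Sigma$, and hence is Stein too.

It follows that the principal $\CC$-bundle $\pi:P\to P/U$ is trivial over
$D$. So there is a holomorphic function $\sigma$ on $\pi^{-1}(D)$ with
$\delta\sigma=1$. Extend $\sigma$ holomorphically to $P$ and consider
$$(\pi,p',\sigma):\ P\longrightarrow(P/U)\times\CC^2.$$
On a fiber of $\pi$ over a point outside $D$, the function $p'$ is an affine
coordinate by \eqref{polar}. Over a point of $D$ the same is true of
$\sigma$. Thus the map is an injective immersion. Its normal bundle is the
quotient of $P\times\CC^2$ by the line spanned by the nowhere vanishing
section $(p,\delta\sigma)$, and the determinant trivializes this quotient.
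Lemma \ref{tube} completes the proof.
\end{proof}

To do without the trivial factor we need two forms. We call forms $p_1,p_2$
\emph{coprime} if they have no common zero on $P/U$.

\begin{proposition}\label{fold}
Let $P$ be a principal $\SL_2$-bundle. Let a finite group $\Gamma$ act on
$P$, commuting with $\SL_2$ and acting freely on $P/U$. Suppose that there
are coprime $\Gamma$-invariant forms $p_1,p_2$ of the same degree $d\ge2$.
Then
$$\Gamma\bs P\prec B\times\CC,\qquad B=\Gamma\bs P/U.$$
\end{proposition}

\begin{proof}
\emph{Step 1: change of the bundle.} The sets $B_i=\{p_i\ne0\}$ cover $B$.
Let $c\in H^1(B,\mathcal O)$ be the class of the cocycle $1/(p_1p_2)$ on
$B_1\cap B_2$. By \eqref{polar}, the function $p_i'/p_i$ is a fiber
coordinate of the principal $\CC$-bundle $\Gamma\bs P\to B$ over $B_i$. We
have
$$\frac{p_2'}{p_2}-\frac{p_1'}{p_1}=\frac q{p_1p_2},\qquad
q=p_1p_2'-p_2p_1'.$$
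Since $x\wedge y=1$, the function $d^2q$ is the fiberwise Jacobian of
$(p_1,p_2)$. So $q$ is an invariant form of degree $2d-2>0$, and
$\Gamma\bs P=P_{qc}$.

Let $q'$ be the polar of $q$. By \eqref{polar}, the function
$q'-q\,p_i'/p_i$ descends to $B_i$. The difference of these two functions is
$q^2/(p_1p_2)$. Hence $q^2c=0$, and corollary \ref{moves}(c) gives
$\Gamma\bs P\prec P_c$. Explicitly,
$$P_c=\{(b,u_1,u_2)\in B\times\CC^2:\ p_1(b)u_2-p_2(b)u_1=1\},$$
where $\CC$ acts by $u_i\mapsto u_i+tp_i$. We denote the generator of this
action by $\delta$ again.

\emph{Step 2: an immersion.} On $P_c$ put
$$\zeta=p_1u_2=1+p_2u_1,\qquad
\sigma=u_1u_2\,\frac{e^{2\pi i\zeta}-1}{\zeta(\zeta-1)}.$$
The fraction is an entire function of $\zeta$, so $\sigma$ is holomorphic.
From $p_1p_2\sigma=e^{2\pi i\zeta}-1$ and $\delta\zeta=p_1p_2$ we get
$\delta\sigma=2\pi ie^{2\pi i\zeta}$, first where $p_1p_2\ne0$ and then
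everywhere. Therefore
$$F=(b,\sigma):\ P_c\longrightarrow B\times\CC$$
is locally biholomorphic. On a fiber with $p_1p_2=0$ the function $\zeta$ is
constant, so $\sigma$ is an affine coordinate. On any other fiber $\zeta$ is
an affine coordinate, and $\sigma$ determines $e^{2\pi i\zeta}$. Thus
\begin{equation}\label{gap}
F(a)=F(\tilde a),\ a\ne\tilde a\quad\Longrightarrow\quad
\zeta(a)-\zeta(\tilde a)\in\ZZ\setminus\{0\}.
\end{equation}

\emph{Step 3: separation of the sheets.} Scalar multiplication in $E$
induces an action of $\CC^*$ on $B$. Lift it to $P_c$ by
$$\tau\cdot(b,u_1,u_2)=(\tau b,\tau^{-d}u_1,\tau^{-d}u_2).$$
This action preserves $\zeta$. So for every $N>0$ the map
$g_N(a)=e^{N\zeta(a)}\cdot a$ is an automorphism of $P_c$ preserving
$\zeta$. The continuous function $\rho=\log(|p_1|+|p_2|)$ depends only on
$b$, and
$$\rho\circ g_N=\rho+Nd\,\mathrm{Re}\,\zeta.$$
Let $a\ne\tilde a$ be points of the open set $\{|\rho|<R\}$ with
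$F(g_Na)=F(g_N\tilde a)$. Then $\rho(g_Na)=\rho(g_N\tilde a)$, and
\eqref{gap} gives
$$Nd\le Nd\,|\mathrm{Re}\,\zeta(a)-\mathrm{Re}\,\zeta(\tilde a)|
=|\rho(a)-\rho(\tilde a)|<2R.$$
Hence $F\circ g_N$ is injective on $\{|\rho|<R\}$ when $Nd\ge2R$. These sets
exhaust $P_c$, so $P_c\prec B\times\CC$.
\end{proof}

We now construct coprime forms on a semisimple group. Let $R_d$ be the
manifold of pairs of binary forms of degree $d$ without common zeros in
$\CC^2\setminus\{0\}$. We use three facts about Oka manifolds.

1) A manifold whose tangent bundle is spanned by finitely many complete
holomorphic vector fields is Oka (Gromov; see \cite[Section 5.6]{Fo}).

2) A manifold covered by Zariski open Oka subsets is Oka \cite{Ku}.

3) A fiber bundle with Oka fiber over a Stein manifold has a holomorphic
section if it has a continuous one \cite[Theorem 5.4.4]{Fo}.

\begin{lemma}\label{oka}
The manifold $R_d$ is Oka.
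\end{lemma}

\begin{proof}
The Zariski open sets $\{p_1(v)p_2(v)\ne0\}$, $v\in\CC^2\setminus\{0\}$,
cover $R_d$. Each of them is isomorphic to $(\CC^*)^2\times R^0$, where
$R^0$ consists of the pairs of coprime monic polynomials of degree $d$ in
one variable. It suffices to span $TR^0$ by finitely many complete fields.

Given a polynomial $f$ of degree less than $d$, keep $p_1$ and replace $p_2$
by the unique monic polynomial of degree $d$ which equals $e^fp_2$ in the
algebra $\CC[z]/(p_1)$. This defines a holomorphic action of $\CC^d$ on
$R^0$. Its infinitesimal variations of $p_2$ are the remainders of $fp_2$
modulo $p_1$. Since $p_2$ is invertible modulo $p_1$, they fill the space of
polynomials of degree less than $d$. Exchanging $p_1$ and $p_2$, we obtain
all variations of $p_1$ as well.
\end{proof}

\begin{lemma}\label{forms}
Let $G$ be a connected semisimple group and let $S_\alpha\subset G$ be the
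subgroup, isomorphic to $\SL_2$ or $\PSL_2$, which corresponds to a root
$\alpha$. Then the principal bundle $G\to S=G/S_\alpha$ has two coprime
forms of the same even degree.
\end{lemma}

\begin{proof}
Let $B_\alpha$ be the Borel subgroup of $S_\alpha$. Then
$\Lambda=G/B_\alpha\to S$ is the associated $\PP^1$-bundle, and $\Lambda$
has the homotopy type of a finite complex. A generator of the character
group of $B_\alpha$ defines a line bundle $L$ on $\Lambda$. The class
$h=c_1(L)\in H^2(\Lambda;\QQ)$ is non-zero on the fibers. The bundle
$G\times_{B_\alpha}\g$ is trivial, because $\g$ is a $G$-module. It also has
a filtration with quotients $L^{m_j}$, where not all $m_j$ vanish. Its Chern
character gives $(\sum m_j^2)h^2=0$, so $h^2=0$.

The rationalization of the sphere $S^2$ is the homotopy fiber of the
squaring map $K(\QQ,2)\to K(\QQ,4)$. Hence $h$ is induced by a map of
$\Lambda$ to this rationalization. The latter is also a mapping telescope of
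self-maps of $S^2$, and a map of a finite complex lands in a finite part of
the telescope. We obtain a continuous map $\Lambda\to\PP^1$ of non-zero
degree on the fibers. After composing it with a self-map of the sphere, we
may assume that this degree $d$ is even and greater than $\dim_{\mathbb R}S$.

By Segal's theorem \cite{Se}, the inclusion of the space $R_d/\CC^*$ of
rational maps of degree $d$ into the space of all continuous maps
$\PP^1\to\PP^1$ of degree $d$ is $d$-connected. (The statement for free maps
follows from the one for based maps by the evaluation fibration.) By
obstruction theory over $S$, our map is homotopic to a continuous map which
is rational on every fiber. Such a map is given by a continuous family of
coprime pairs $(p_1,p_2)$ with values in a topological line bundle $M$ on
$S$.

The groups $\pi_1(S)$ and $\pi_2(S)$ are finite, so $H^2(S;\ZZ)$ is finite
and some power $M^m$ is trivial. Then $(p_1^m,p_2^m)$ is a continuous
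section of $G\times_{S_\alpha}R_{md}\to S$. The base is affine, since
$S_\alpha$ is reductive, and the fiber is Oka by lemma \ref{oka}. So there
is a holomorphic section, as required.
\end{proof}

\begin{theorem}\label{first}
\textup{(1)} If $G$ is a connected semisimple group and $U_\alpha$ is a root
subgroup, then $G\prec(G/U_\alpha)\times\CC$.

\textup{(2)} If $\Gamma\subset\SL_2$ is a finite subgroup, then
$\Gamma\bs\SL_2\prec\CC^3$.
\end{theorem}

\begin{proof}
(1) Write $G=\Gamma\bs\widetilde G$, where $\widetilde G$ is simply
connected and $\Gamma$ is central. In $\widetilde G$ the subgroup $S_\alpha$
is $\SL_2$. The group $\Gamma$ acts freely on $\widetilde G/U_\alpha$,
because a unipotent element of finite order is trivial. The forms of lemma
\ref{forms} lift to coprime $\Gamma$-invariant forms on $\widetilde G$, and
proposition \ref{fold} applies.

(2) Choose two linear forms on $\CC^2$ whose zero lines lie in different
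$\Gamma$-orbits. For each of them take the square of the product of its
translates under $\Gamma$. This gives coprime invariant forms of degree
$2|\Gamma|$. By proposition \ref{fold},
$\Gamma\bs\SL_2\prec B\times\CC$ with $B=\Gamma\bs(\CC^2\setminus\{0\})$.
For trivial $\Gamma$ we are done. Otherwise, by Klein's classical
description of the invariants, $B$ is the zero set in $\CC^3\setminus\{0\}$
of a polynomial whose only critical point is the origin. Corollary
\ref{moves}(a) gives $B\times\CC\prec\CC^3\setminus\{0\}$.
\end{proof}

\section{Passage from a semisimple group to a vector bundle}

In this section we apply the straightening to several roots in succession.
Let $G$ be a connected semisimple group. We call a connected semisimple
subgroup $H\subset G$ with maximal torus $T$ \emph{admissible} if the
weights of $T$ on $\g$ contain a basis of the character lattice of $T$.

\begin{proposition}\label{chain}
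If $H\subset G$ is admissible, then $G\prec G\times_H\h$.
\end{proposition}

\begin{proof}
Put $k=\dim T$ and extend $T$ to a maximal torus of $G$. Choose roots
$\alpha_1,\dots,\alpha_k$ of $G$ whose restrictions to $T$ form a basis of
its character lattice. Write $U_j=U_{\alpha_j}$ and
$$T_j=\{t\in T:\ \alpha_i(t)=1\text{ for }i>j\}.$$
Then $T_0=\{1\}$, $T_k=T$, and $\alpha_j$ identifies $T_j/T_{j-1}$ with
$\CC^*$. We claim that for $j=1,\dots,k$
\begin{equation}\label{step}
(G/T_{j-1})\times\CC^{j-1}\ \prec\ (G/T_{j-1}U_j)\times\CC^j\ \prec\
(G/T_j)\times\CC^j.
\end{equation}

For $j=1$ the first relation is theorem \ref{first}(1). Let $j\ge2$. Since
$\alpha_j$ is trivial on $T_{j-1}$, the group $S_{\alpha_j}$ commutes with
$T_{j-1}$. Hence $G/T_{j-1}$ is a principal $\SL_2$- or $\PSL_2$-bundle over
the affine manifold $G/T_{j-1}S_{\alpha_j}$. Multiply the base by
$\CC^{j-2}$ and apply proposition \ref{stable}. This gives the first
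relation.

For the second one, let $L$ be the line bundle over $Z=G/T_jU_j$ defined by
the character $\alpha_j$ of $T_jU_j$. The kernel of this character is
$T_{j-1}U_j$, so $G/T_{j-1}U_j$ is the complement of the zero section in
$L$. On the other hand, $G/T_j\to Z$ is the associated bundle with fiber
$T_jU_j/T_j\cong U_j\cong\CC$. On this fiber $U_j$ acts by translations and
$T_j$ acts by the character $\alpha_j$. So $G/T_j$ is an affine bundle
modelled on $L$. Corollary \ref{moves}(b), applied over $Z\times\CC^j$,
proves the second relation.

From \eqref{step} we get $G\prec(G/T)\times\CC^k$. The $k$ basic invariant
polynomials of $\h$ define a map $G\times_H\h\to\CC^k$. It is a submersion
on the open set of regular semisimple elements, and its non-empty fibers
there are isomorphic to $G\times_H(H/T)=G/T$. By corollary \ref{moves}(a),
$(G/T)\times\CC^k\prec G\times_H\h$.
\end{proof}

A group with trivial center is admissible in itself, since its simple roots
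form a basis of the character lattice. Taking $H=G$, we obtain:

\begin{corollary}\label{adj}
If $G$ is a connected semisimple group with trivial center, then
$G\prec\g$.
\end{corollary}

An admissible subgroup meets the center of $G$ trivially, so for the other
groups $H$ has to be smaller than $G$. It is enough that it has more than a
third of the dimension.

\begin{proposition}\label{third}
Let $\dim G=n$. If $G$ has an admissible subgroup $H$ with $3\dim H>n$, then
$G\prec\CC^n$.
\end{proposition}

\begin{proof}
Put $X=G/H$, $m=\dim X$ and $l=\dim H=n-m$. The manifold $X$ is affine. We
may assume that $H\ne G$. Then $m\ge2$, because a semisimple subalgebra of
codimension one would be an ideal with abelian quotient. The hypothesis
gives
$$[3m/2]+1\le n,\qquad 2l>m.$$
By the theorem of Eliashberg, Gromov and Sch\"urmann \cite{EG}, \cite{Sc},
every Stein manifold of dimension $m\ge2$ embeds in $\CC^{[3m/2]+1}$. So $X$
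embeds in $\CC^n$, with a normal bundle $N$ of rank $l$.

Both $TX\oplus N$ and $TX\oplus(G\times_H\h)=G\times_H\g$ are trivial. Hence
$N$ and $G\times_H\h$ are stably isomorphic. Since $X$ has the homotopy type
of a complex of dimension at most $m<2l$, they are topologically isomorphic.
By Grauert's Oka principle they are holomorphically isomorphic. Proposition
\ref{chain} and lemma \ref{tube} now give $G\prec N\prec\CC^n$.
\end{proof}

One group needs a separate argument.

\begin{proposition}\label{sp}
$\Spp_4\prec\CC^{10}$.
\end{proposition}

\begin{proof}
The two pairs of long roots give a subgroup
$\SL_2\times\SL_2\subset\Spp_4$. The quotient is
$\mathrm{Spin}_5/\mathrm{Spin}_4=Q^4$. So $\Spp_4$ is the fiber product of
two principal $\SL_2$-bundles $P_1,P_2$ over $Q^4$. The sum $E_1\oplus E_2$
of their vector bundles comes from the $\Spp_4$-module $\CC^4$, and is
therefore trivial. We apply theorem \ref{first}(1), and then proposition
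\ref{stable} over the Stein base $E_1$:
\begin{align*}
\Spp_4&\prec\big((P_1/U)\times_{Q^4}P_2\big)\times\CC\ \subset\
(E_1\times_{Q^4}P_2)\times\CC\\
&\prec\big(E_1\times_{Q^4}(P_2/U)\big)\times\CC^2\ \subset\
(E_1\oplus E_2)\times\CC^2=Q^4\times\CC^6.
\end{align*}
Finally, $Q^4\times\CC\prec\CC^5$ by lemma \ref{tube}.
\end{proof}

\section{Groups with an arbitrary center and the associated homogeneous
CR-manifolds}

In this section we find large admissible subgroups and prove the main
theorem. Call a simple Lie algebra \emph{small} if it is of type $A_1$ or
$B_2=C_2$, and \emph{large} otherwise. The groups with small Lie algebra are
$\SL_2$, $\PSL_2$, $\Spp_4$ and $\PSp_4$. They are covered by theorem
\ref{first}(2), corollary \ref{adj} and proposition \ref{sp}.

For a finite abelian group $A$, let $r_2(A)$ be the number of cyclic factors
of its Sylow 2-subgroup, and $r_4(A)$ the number of those of order at least
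4. Neither number increases on passing to a subgroup. The homomorphisms
$A\to\{\pm1\}$ form an $\mathbb F_2$-space of dimension $r_2(A)$. Those which
are trivial on all elements of order 2 form a subspace of dimension
$r_4(A)$.

\begin{lemma}\label{table}
Let $G$ be a simply connected group with large simple Lie algebra and center
$Z$. Then $G$ has an admissible subgroup $H$ with
$$3\dim H-\dim G>r_2(Z)+3r_4(Z).$$
\end{lemma}

\begin{proof}
We take the following standard subgroups.
$$\begin{array}{l|c|c|c}
G&H&3\dim H-\dim G&r_2+3r_4\\ \hline
A_2&\SL_2&1&0\\
A_r,\ r\ge3&\SL_r&2r^2-2r-3&\le4\\
B_r,\ r\ge3&\SL_r&r^2-r-3&1\\
C_r,\ r\ge3&\Spp_{2r-2}&4r^2-10r+3&1\\
D_4&G_2&14&2\\
D_5&\SL_5&27&4\\
D_r,\ r\ge6&\SL_{r-1}&r^2-5r&\le4\\
E_6&F_4&78&0\\
E_7&F_4&23&1\\
G_2,\ F_4,\ E_8&G&2\dim G&0
\end{array}$$
The inequality can be read from the table, and it remains to check
admissibility. If $H$ is $G_2$, $F_4$ or $E_8$, its own simple roots form a
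basis of its character lattice. In the case $D_5$ the $H$-module $\g$
contains $\Lambda^2\CC^5$. The weights $\varepsilon_i+\varepsilon_{i+1}$,
$1\le i\le4$, form a basis of $\ZZ^5/\ZZ(1,\dots,1)$. In all other cases
$\g$ contains the standard representation of $H$, whose weights contain a
basis.
\end{proof}

A semisimple group need not be a direct product of simple ones, so small
factors can be tied to large ones through the center. We untie as many of
them as possible by maps which are not homomorphisms.

\begin{lemma}\label{shear}
Let $\widetilde G=G'\times G''$ be a simply connected semisimple group,
where $G'$ is $\SL_2$ or $\Spp_4$. Let $z\in G''$ be central with $z^2=1$.
If $G'=\Spp_4$, suppose also that $z$ has non-trivial components only in
factors isomorphic to $\Spp_4$. Let $\theta$ be the automorphism of the
center of $\widetilde G$ given by
$$\theta(1,w)=(1,w),\qquad\theta(-1,w)=(-1,zw).$$
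Then $\widetilde G/\Gamma$ and $\widetilde G/\theta(\Gamma)$ are
biholomorphic for every central subgroup $\Gamma$.
\end{lemma}

\begin{proof}
It suffices to find a holomorphic map $\varphi:G'\to G''$ with
$\varphi(-g)=z\varphi(g)$. Indeed, the biholomorphism
$(g',g'')\mapsto(g',\varphi(g')g'')$ then conjugates the translation by a
central element $\gamma$ to the translation by $\theta(\gamma)$.

For $G'=\Spp_4$ take the diagonal map to the factors in which $z$ is
non-trivial. For $G'=\SL_2$, the map $\varphi$ is a section of a principal
$G''$-bundle over $\PSL_2$. The base is Stein and homotopy equivalent to
$\mathbb{RP}^3$, and $G''$ is 2-connected. So there is a continuous section,
and by Grauert's Oka principle there is a holomorphic one.
\end{proof}

\begin{theorem}\label{ss}
If $G$ is a connected semisimple group of dimension $n$, then
$G\prec\CC^n$.
\end{theorem}

\begin{proof}
We use induction on the number of simple factors. Write
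$$G=(\SL_2^a\times\Spp_4^b\times G_0)/\Gamma,$$
where $G_0$ is a product of large simply connected groups and $\Gamma$ is
central. Let $\chi_1,\dots,\chi_a$ and $\psi_1,\dots,\psi_b$ be the
projections of $\Gamma$ to the centers $\{\pm1\}$ of the factors $\SL_2$ and
$\Spp_4$ respectively. In each of the following cases, $G$ is biholomorphic
to the product of a group with small Lie algebra and a group with fewer
simple factors, so the induction hypothesis finishes the proof.

\emph{CASE 1. Some $\chi_i$ equals $-1$ on an element $\gamma\in\Gamma$ of
order 2.} Let $G'$ be the corresponding factor and write $\gamma=(-1,z)$. By
lemma \ref{shear} we may assume that $(-1,1)\in\Gamma$. Then $\PSL_2$ splits
off.

\emph{CASE 2. Some $\gamma\in\Gamma$, $\gamma\ne1$, lies in $\Spp_4^b$.} The
same argument splits off $\PSp_4$.

\emph{CASE 3. The $\chi_i$, or the $\psi_j$, are linearly dependent over
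$\mathbb F_2$.} Say $\chi_1=\prod_{i\in I}\chi_i$, where $1\notin I$ and $I$
may be empty. For each $i\in I$ apply lemma \ref{shear}, taking for $G'$ the
$i$-th factor and for $z$ the element $-1$ of the first factor. This
multiplies $\chi_1$ by $\chi_i$. In the end $\chi_1$ is trivial, and $\SL_2$
splits off. A relation among the $\psi_j$ splits off $\Spp_4$ in the same
way.

Suppose now that none of these cases occurs. Let $Z_0$ be the center of
$G_0$. A non-trivial element of the kernel of $\Gamma\to Z_0$ would have
order 2 and would lead to case 1 or 2. So $\Gamma$ is isomorphic to a
subgroup of $Z_0$. Since cases 1 and 3 do not occur,
$$a\le r_4(\Gamma)\le r_4(Z_0),\qquad b\le r_2(\Gamma)\le r_2(Z_0).$$
In particular $G_0$ is non-trivial, unless $G$ is trivial.

Let $H\subset G_0$ be the product of the subgroups given by lemma
\ref{table}. It meets $Z_0$ trivially, so it maps isomorphically onto an
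admissible subgroup of $G$. Adding the inequalities of lemma \ref{table}, we
get
$$3\dim H-\dim G_0>r_2(Z_0)+3r_4(Z_0)\ge b+3a.$$
In each factor $\Spp_4$ take also the subgroup $\Spp_2=\SL_2$ of a long
root. It is admissible, because $\mathfrak{sp}_4$ contains its standard
representation. The product $\widehat H=\SL_2^b\times H$ is again an
admissible subgroup of $G$, and
\begin{align*}
3\dim\widehat H-n&=(9b+3\dim H)-(3a+10b+\dim G_0)\\
&=(3\dim H-\dim G_0)-b-3a>0.
\end{align*}
Proposition \ref{third} gives $G\prec\CC^n$.
\end{proof}

We can now prove the main theorem.

\begin{proof}
(1) Let $K$ be a maximal compact subgroup of $G$. By the theorems of
Matsushima and Morimoto \cite{MM}, \cite{Ma}, the group $G$ is Stein if and
only if $\kk\cap i\kk=0$, and in this case it is biholomorphic to
$K^{\CC}\times\CC^m$ for some $m$.

Suppose that $G$ is Stein, and let $G_1$ be the commutator subgroup of the
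reductive group $K^{\CC}$. A maximal torus of $G_1$ has a complementary
subtorus in a maximal torus of $K^{\CC}$, and $K^{\CC}$ is the semidirect
product of $G_1$ and this subtorus. So $G$ is biholomorphic to
$G_1\times(\CC^*)^l\times\CC^m$, and theorem \ref{ss} gives $G\prec\CC^n$.
Applied to the closure of a relatively compact domain, this yields a
biholomorphism of the domain onto a bounded domain in $\CC^n$.

Conversely, a non-zero element of $\kk\cap i\kk$ generates a non-constant
holomorphic map $\CC\to G$ with values in $K$. By Liouville's theorem, no
neighborhood of $K$ can then be embedded in $\CC^n$.

(2) Realize $K$ as a subgroup of $\SU(N)$ and put
$\rho(g)=\mathrm{tr}(g^*g)$. This is a strictly plurisubharmonic
$K\times K$-invariant exhaustion function on $K^{\CC}$. Let $\lambda_j$ be
the eigenvalues of $i\xi$, where $\xi\in\kk\setminus\{0\}$. They are real
with sum zero, so $\rho(\exp(is\xi))=\sum e^{2s\lambda_j}$ has positive
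derivative for $s>0$. Since $K^{\CC}=K\exp(i\kk)$, the function $\rho$ has
no critical points outside $K$. Thus $M_\xi$ lies on a compact strictly
pseudoconvex level set of $\rho$. For regular $\xi$ it has codimension $r$
by the Cartan decomposition. It is generic, because it is a union of the
maximal totally real submanifolds $Kg$. It remains to apply (1) to a domain
containing this level set.

(3) The first assertion is theorem \ref{first}(2). The hypersurface $M^3_t$
is homogeneous and simply connected, and $\Gamma$ acts on it freely by
CR-automorphisms. So $\Gamma\bs M^3_t$ is a compact locally homogeneous
hypersurface in $\Gamma\bs\SL_2$ with fundamental group $\Gamma$, and the
first assertion embeds it in $\CC^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P.~Ahern, W.~Rudin, \emph{Totally real embeddings of $S^3$ in
$\CC^3$}, Proc. Amer. Math. Soc. 94 (1985), 460--462.

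\bibitem{Au} M.~Audin, \emph{Fibr\'es normaux d'immersions en dimension
double, points doubles d'immersions lagrangiennes et plongements totalement
r\'eels}, Comment. Math. Helv. 63 (1988), 593--623.

\bibitem{BK} V.~K.~Beloshapka, I.~G.~Kossovskiy, \emph{Homogeneous
hypersurfaces in $\CC^3$, associated with a model CR-cubic},
arXiv:0910.0658.

\bibitem{Ca} \'E.~Cartan, \emph{Sur la g\'eom\'etrie pseudo-conforme des
hypersurfaces de l'espace de deux variables complexes}, Ann. Mat. Pura Appl.
11 (1933), 17--90.

\bibitem{DF} A.~Dubouloz, D.~Finston, \emph{On exotic affine 3-spheres},
J. Algebraic Geom. 23 (2014), 445--469.

\bibitem{EG} Y.~Eliashberg, M.~Gromov, \emph{Embeddings of Stein manifolds
of dimension $n$ into the affine space of dimension $3n/2+1$}, Ann. of Math.
136 (1992), 123--135.

\bibitem{Fa} H.~Fang, \emph{Classification of compact homogeneous strongly
pseudoconvex hypersurfaces in $\CC^n$}, arXiv:2608.18562.

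\bibitem{FK} G.~Fels, W.~Kaup, \emph{Classification of Levi degenerate
homogeneous CR-manifolds in dimension 5}, Acta Math. 201 (2008), 1--82.

\bibitem{Fo} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic
mappings}, 2nd ed., Springer, 2017.

\bibitem{FW} F.~Forstneri\v c, E.~F.~Wold, \emph{Runge tubes in Stein
manifolds with the density property}, arXiv:1801.07645.

\bibitem{Gr} M.~Gromov, \emph{Partial differential relations}, Springer,
1986.

\bibitem{I1} A.~Isaev, \emph{On the classification of homogeneous
hypersurfaces in complex space}, arXiv:1309.0279.

\bibitem{I2} A.~Isaev, \emph{On the classification by Morimoto and Nagano},
arXiv:1904.05566.

\bibitem{Ku} Y.~Kusakabe, \emph{Elliptic characterization and localization
of Oka manifolds}, Indiana Univ. Math. J. 70 (2021), 1039--1054.

\bibitem{Lo} A.~V.~Loboda, \emph{Holomorphically homogeneous real
hypersurfaces in $\CC^3$}, Trans. Moscow Math. Soc. 81 (2020), 169--228.

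\bibitem{Ma} Y.~Matsushima, \emph{Espaces homog\`enes de Stein des groupes
de Lie complexes}, Nagoya Math. J. 16 (1960), 205--218.

\bibitem{MM} Y.~Matsushima, A.~Morimoto, \emph{Sur certains espaces fibr\'es
holomorphes sur une vari\'et\'e de Stein}, Bull. Soc. Math. France 88
(1960), 137--155.

\bibitem{MN} A.~Morimoto, T.~Nagano, \emph{On pseudo-conformal
transformations of hypersurfaces}, J. Math. Soc. Japan 15 (1963), 289--300.

\bibitem{MS} E.~Murphy, K.~Siegel, \emph{Subflexible symplectic manifolds},
arXiv:1510.01867.

\bibitem{Sc} J.~Sch\"urmann, \emph{Embeddings of Stein spaces into affine
spaces of minimal dimension}, Math. Ann. 307 (1997), 381--399.

\bibitem{Se} G.~Segal, \emph{The topology of spaces of rational functions},
Acta Math. 143 (1979), 39--72.

\bibitem{Si} Y.-T.~Siu, \emph{Every Stein subvariety admits a Stein
neighborhood}, Invent. Math. 38 (1976), 89--100.

\end{thebibliography}

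\end{document}
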